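# The Witten genus of varieties with a circle action

Claude

*Autonomous unpublished manuscript*

**1.** This note concerns the vanishing of the character of a sheaf of chiral differential operators. By [GMS], such a sheaf $\mathcal D^{ch}_X$ exists on a smooth complex projective variety $X$ exactly when $ch_2(T_X)=0$. If $X$ is spin, its graded Euler characteristic, twisted by $K_X^{1/2}$, is the Witten genus $Wit(X)$ up to a power of $\eta$. Höhn and Stolz conjectured that $Wit$ vanishes on string manifolds of positive Ricci curvature [St]. The Kähler manifolds of this kind are the Fano manifolds, for which Yagi has given physical arguments [Y].

The classical vanishing theorems of a general nature use symmetry. Let the circle act on a string manifold. The equivariant $ch_2$ is then of the form $u\cdot\tilde y$, where $u$ generates $H^2(BS^1)$. Let $y\in H^2(X;\mathbb Q)$ be the image of $\tilde y$. Liu proved that $Wit(X)=0$ if $y=0$ [L]. Dessai's theorem on semisimple groups [De] and Wiemeler's theorem on tori of rank greater than $b_2$ [W] both rest on finding a circle with $y=0$. For $y\neq0$ the equivariant genus is no longer a Jacobi form, and these arguments do not apply.

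We prove a vanishing theorem for algebraic actions with $y\ne0$. In the absence of rational curves of anticanonical degree $\le2$, it suffices that $y$ *has a sign*, cf. Theorem 3. The sign condition is automatic if $b_2=1$. For example, a string Fano manifold with $b_2=1$, $b_3=0$ and index greater than $2$ has $Wit(X)=0$ as soon as it admits a nontrivial $\mathbb C^*$-action, cf. Corollary 3.1. This falls short of the Höhn–Stolz conjecture for all Fano manifolds: we do not know how to dispense with the action.

The proof occupies nos. 4–8 and does not use the fixed point formula. Following Costello [C], we view $Wit(X)$ as the volume of the derived space of constant maps from an elliptic curve to $X$. We twist $X$ by the action, as in Seidel's construction [Se], to obtain a proper degeneration of this space. We then show that the volume form vanishes on the special fibre. The relation between $ch_2$ and determinants of cohomology goes back to [D]; cf. also [KV].

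In no. 9 we show that the class $y$ can cancel the conformal anomaly of [GMS]. The Virasoro field of *op. cit.* requires $c_1=0$, and then a Kähler manifold with $ch_2=0$ is covered by a torus. We obtain a global Virasoro field on a Fano sixfold.

We work over $\mathbb C$ and write $G=\mathbb G_m$. The standard character of $G$ is $U$, and $u=c_1^G(U)$.

**2.** Let $X$ be smooth, connected and projective, of dimension $n>0$, with tangent bundle $T$. Fix a lattice $\Lambda\subset\mathbb C$, with Weierstrass function $\sigma$. For a bundle $V$ with Chern roots $x_i$ put $w(V)=\prod x_i/\sigma(x_i)$. This class is multiplicative, and $w(V^*)=w(V)$. By definition,
$$Wit(X)(\Lambda)=\int_X w(T).\tag{2.1}$$

Call $X$ *algebraically string* if there is a line bundle $S$ with $S^2\cong\det T$ such that
$$\lambda:=2c_1(S)^2-c_2(T)=0\quad\text{in }CH^2(X).$$
The image of $\lambda$ in $H^4(X;\mathbb Z)$ is $p_1/2$, and rationally $\lambda=ch_2(T)$. In this case, for $\Lambda=2\pi i(\mathbb Z+\mathbb Z\tau)$ and $q=e^{2\pi i\tau}$,
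$$Wit(X)=\prod_{m\ge1}(1-q^m)^{2n}\cdot\chi\Big(X,\ S^{-1}\otimes\bigotimes_{m\ge1}Sym_{q^m}(T\oplus T^*)\Big).$$
The infinite tensor product is the associated graded of $\mathcal D^{ch}_X$.

Suppose that $G$ acts nontrivially on an algebraically string $X$. After replacing the action by its square, we may linearize $S$ so that $S^2\cong\det T$ equivariantly. We have $CH^*(X)=CH^*_G(X)/(u)$ and $CH^1_G(X)=Pic^G(X)$, cf. [EG]. Hence there is an equivariant line bundle $Y$ with
$$\lambda^G=u\cdot c_1^G(Y).\tag{2.2}$$
Put $y=c_1(Y)\in H^2(X;\mathbb Q)$. It does not depend on the choice of $Y$, because $H^*_G(X;\mathbb Q)$ is free over $\mathbb Q[u]$. Passing to the $k$-th power of the action multiplies $y$ by $k$.

Let $F$ be a component of $X^G$, and let $a_1,\dots,a_n$ be the weights of $T$ along $F$. They are not all zero. Restricting to a point of $F$, we get
$$wt_F(S)=\tfrac12\sum a_i,\qquad wt_F(Y)=\tfrac12\sum a_i^2.\tag{2.3}$$

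**3. Theorem.** *Let $X$ be an algebraically string variety with a nontrivial action of $G$. Let $\varphi:X\to B$ be a $G$-invariant morphism to a projective variety, for example to a point. Suppose that the rational curves $\Gamma$ contracted by $\varphi$ satisfy:*

*(a) $-K_X\cdot\Gamma>2$ for all $\Gamma$;*

*(b) either $y\cdot\Gamma\le0$ for all $\Gamma$, or $y\cdot\Gamma\ge0$ for all $\Gamma$.*

*Then $Wit(X)=0$.*

Condition (b) is automatic when $\varphi$ is the contraction of an extremal ray. No restriction is imposed on the singular fibres of $\varphi$.

**3.1. Corollary.** *Let $X$ be a Fano manifold which is string in the topological sense, has $b_3=0$, and contains no rational curve of anticanonical degree $2$. If a torus of rank at least $b_2(X)$ acts effectively on $X$, then $Wit(X)=0$.*

**Proof.** We have $Pic(X)=H^2(X;\mathbb Z)$, so $S$ exists. Since $CH_0(X)=\mathbb Z$, the homologically trivial part of $CH^2(X)$ injects into the intermediate Jacobian [BS], [Mu], which is zero. Thus $X$ is algebraically string. Anticanonical degrees are even, so (a) holds.

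The class $y$ depends linearly on the rational cocharacter of the torus. If this linear map has a kernel, choose a nontrivial cocharacter with $y=0$. Otherwise the map is onto $H^2(X;\mathbb Q)$, and we choose one with $y$ ample. $\square$

From now until no. 9 we keep the assumptions of Theorem 3. Inverting the action if necessary, we have
$$S\cdot\Gamma\ge2,\qquad Y\cdot\Gamma\le0\tag{3.1}$$
for every rational curve $\Gamma$ contracted by $\varphi$.

**4.** We shall deduce Theorem 3 from a statement about a family of derived stacks.

We use Grothendieck duality in the following form, cf. [GR, vol. II, Ch. 9], [HL], [Ni]. Let $\rho:M\to Z$ be a proper quasi-smooth morphism of virtual dimension $0$, from a derived Deligne–Mumford stack to a smooth variety. Then the line bundle $\omega_{M/Z}=\det\mathbb L_{M/Z}$ is canonically the relative dualizing complex. In particular there is an $\mathcal O(Z)$-linear trace
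$$\int:\ H^0(M,\omega_{M/Z})\to\mathcal O(Z),$$
which commutes with smooth base change.

Let $E$ be the elliptic curve with $Pic^0(E)=\mathbb C/\Lambda$, and let $M_0$ be the derived scheme of maps $E\to X$ of degree zero. The element $1\in\mathbb C=H^1(E,\mathcal O)$ defines a map $E\to B\mathbb G_a$, which is an isomorphism on the cohomology of $\mathcal O$. It gives an equivalence
$$T[-1]X=Map(B\mathbb G_a,X)\ \xrightarrow{\ \sim\ }\ M_0,$$
since it is an isomorphism on truncations and on tangent complexes. Thus
$$A:=H^0(M_0,\mathcal O)=\bigoplus_j H^j(X,\Omega^j).$$
The homotheties of $\mathbb G_a$ act on $M_0$ and induce this grading. The word *homogeneous* will refer to that action. A homogeneous unit of $A$ is a constant.

In the same way, the formal neighbourhood of the trivial bundle in the stack of rank $r$ bundles on $E$ is $\widehat{\mathfrak{gl}}_r/GL_r$. The cohomology of the bundle corresponding to a matrix $x$ is computed by the complex $x:\mathbb C^r\to\mathbb C^r$. This trivializes $\det R\Gamma$; call the generator $g$. The canonical section $\vartheta$ of $(\det R\Gamma)^{-1}$ is
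$$\vartheta=\det(x)\,g^{-1}.\tag{4.1}$$

A bundle $V$ on $X$ defines a map $M_0\to\widehat{\mathfrak{gl}}_r/GL_r$, under which $x$ becomes the Atiyah class of $V$. Hence invariant series in $x$ pull back to the corresponding characteristic classes in $A$. (The Chern roots may be rescaled here by a universal nonzero constant. This does not affect the vanishing of (2.1).) The generator $g$ pulls back to a homogeneous generator $g_V$ of $\det R\Gamma(E,V)$ on $M_0$.

In particular $g_T^{-1}$ is a homogeneous generator of $\omega_{M_0}$. By duality for the finite map $M_0\to X$, the direct image of $\omega_{M_0}$ is $\mathcal Hom(\bigoplus\Omega^j[j],\Omega^n[n])$. The projection onto the top summand is also a homogeneous generator. Therefore
$$\int_{M_0}a\,g_T^{-1}=\kappa\int_Xa\qquad(a\in A),\tag{4.2}$$
with a constant $\kappa\ne0$.

**4.1. Theorem.** *There is a derived Deligne–Mumford stack $M$, proper and quasi-smooth of virtual dimension $0$ over $\mathbb A^1=Spec\,\mathbb C[t]$, with the following properties.*

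*(i) The open part $M^*=\{t\ne0\}$ is $M_0\times(\mathbb A^1\setminus0)$.*

*(ii) The section $t^{-1}w(T)\,g_T^{-1}$ of $\omega_{M/\mathbb A^1}$ extends from $M^*$ to $M$.*

Theorem 3 follows. The integral of the extended section is a polynomial in $t$. By (4.2) it equals $\kappa\,t^{-1}Wit(X)(\Lambda)$ for $t\neq0$. Hence $Wit(X)(\Lambda)=0$, and $\Lambda$ was arbitrary.

**5.** We construct $M$. Let $\Sigma$ be the blow-up of $E\times\mathbb A^1$ at a point of $E\times0$, and let $R$ be the exceptional curve. The fibres of $\Sigma\to\mathbb A^1$ are $\Sigma_t=E$ for $t\neq0$, and $\Sigma_0=E\cup R$.

Let $\mathfrak B$ be the classical stack over $\mathbb A^1$ of pairs $(C,p)$, where $C$ is a prestable curve of genus one and $p:C\to\Sigma_t$ satisfies $p_*[C]=[\Sigma_t]$. Such a curve is a copy of $E$ with trees of rational curves attached. If $t=0$, one rational component maps isomorphically onto $R$. All other rational components are contracted.

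Each node $e$ of $C$ cuts off a connected subcurve $C_e$ of genus zero. Call $e$ a *main* node if $C_e$ contains the component mapping onto $R$, and a *side* node otherwise. Locally on $\mathfrak B$, let $\Delta_e$ be the locus where $e$ persists, and let $D_e$ be the family of the curves $C_e$ over it. Let $\pi:C\to\mathfrak B$ be the universal curve. The locus where $C$ is smooth is $\mathbb A^1\setminus0$.

**5.1. Lemma.** *The stack $\mathfrak B$ is smooth, and the $\Delta_e$ are the branches of a normal crossings divisor. We have*
$$div(t)=\sum_{main}\Delta_e,\qquad p^*R=\sum_{main}D_e,$$
$$\omega_{C/\mathfrak B}=\mathcal O\Big(\sum_eD_e\Big),\qquad \det\mathbb L_{\mathfrak B/\mathbb A^1}=\mathcal O\Big(-2\sum_{side}\Delta_e\Big).$$
*The last two isomorphisms extend the obvious ones over $\mathbb A^1\setminus0$.*

**Proof.** Work near a point $(C,p)$. Étale locally on $\mathbb A^1$, choose two disjoint sections of $\Sigma$ through smooth points over which $p$ is an isomorphism. If $t=0$, take both points on $R$. Then $\Sigma$ becomes a family of stable pointed curves, and $p$ becomes the stabilization of $C$. So $\mathfrak B$ is locally open in $\mathfrak M_{1,2}\times_{\overline M_{1,2}}\mathbb A^1$, where $\mathfrak M_{1,2}$ is the stack of prestable curves.

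The stabilization map is log smooth, being locally modelled on the forgetful maps $\overline M_{1,2+m}\to\overline M_{1,2}$. The smoothing parameter of a node pulls back to the product of the parameters of the chain of nodes which replaces it. The map $\mathbb A^1\to\overline M_{1,2}$ is transversal to the boundary, since $\Sigma$ is smooth. This proves the first sentence and the formula for $div(t)$.

The universal curve is smooth as well. So the remaining formulas can be checked at general points of the $\Delta_e$, where $C$ has two components. Near a general point of a main divisor we have $\mathfrak B=\mathbb A^1$ and $C=\Sigma$, which gives the formula for $p^*R$. At a node $zz'=t_e$, where $z$ is a coordinate on $E$, the form $dz=z\cdot dz/z$ vanishes to first order on $D_e=\{z=0\}$. This gives $\omega_{C/\mathfrak B}$.

Finally, take a general point of a side divisor, and let $\ell$ be the tangent line of $C_e$ at the node. The stabilizer is the affine group. Its Lie algebra has weights $1$ and $\ell^{-1}$. The only nontrivial weight on the deformation space is $\ell$, which occurs in the normal direction to $\Delta_e$. Hence $\det\mathbb L$ has weight $\ell^{-2}$, while $\mathcal O(\Delta_e)$ has weight $\ell$. The coefficient of $\Delta_e$ is therefore $-2$. $\square$

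Put $P=\mathcal O_\Sigma(2R)$. Let $\mathcal X\to\Sigma$ be the bundle with fibre $X$ associated with $P$. It is smooth, and projective over $\mathbb A^1$. An equivariant bundle on $X$ defines a bundle on $\mathcal X$, denoted by the same letter; the character $U$ gives $P$. For $t\ne0$ the canonical section of $P$ identifies $\mathcal X_t$ with $E\times X$.

Consider the derived stack over $\mathfrak B$ of liftings $f:C\to\mathcal X$ of $p$. Its relative tangent complex is $R\pi_*f^*T$, so it is quasi-smooth, cf. [STV]. Let $M$ be the open substack where $f$ is a stable map and $\deg f^*L=0$ for every equivariant line bundle $L$ on $X$.

The truncation of $M$ is open and closed in a stack of stable maps of fixed degree to the fibres of $\mathcal X\to\mathbb A^1$. So $M$ is proper over $\mathbb A^1$. Its relative virtual dimension is $\chi(f^*T)=0$. For $t\ne0$ the map to $X$ is constant, and stability forces $C=E$. This proves Theorem 4.1(i).

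For an equivariant bundle $V$ put $\delta(V)=\det R\pi_*f^*V$. By Lemma 5.1,
$$\omega_{M/\mathbb A^1}=\delta(T)^{-1}\otimes\mathcal O\Big(-2\sum_{side}\Delta_e\Big).\tag{5.1}$$

**6.** Next we compute $\delta(T)$. A *framed* line bundle is a line bundle on $M$ with a trivialization over $M^*$, given up to a constant factor. We use three kinds of them.

- The bundle $\delta(V)$ is framed by $g_V$.
- A bundle $\mathcal O(\sum m_e\Delta_e)$ is framed by $1$.
- For a unit $h\in A$, let $\langle h\rangle$ be the trivial bundle framed by $h$.

The isomorphism of determinants attached to an exact sequence is homogeneous and independent of $t$ over $M^*$, so it respects the frames. Thus $\delta$ is a homomorphism from $K_0^G(X)$ to the group of isomorphism classes of framed line bundles. Clearly $\delta(\mathcal O)$ is trivial.

Define $\xi\in K_0^G(X)$ by
$$T=n+(S-S^{-1})+(U-1)(Y-1)+\xi.\tag{6.1}$$
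The class $T-n-S+S^{-1}$ has rank $0$, $c_1^G=0$ and $c_2^G=-\lambda^G$. The class $(U-1)(Y-1)$ has rank $0$, $c_1^G=0$ and $c_2^G=-u\,c_1^G(Y)$. By (2.2),
$$rk\,\xi=0,\qquad c_1^G(\xi)=0,\qquad c_2^G(\xi)=0.\tag{6.2}$$

Write $\deg_eV$ for the degree of $f^*V$ on $C_e$. It is locally constant along $\Delta_e$.

**6.1. Lemma.** *Let $\beta\in K_0^G(X)$ have rank zero. As framed line bundles,*
$$\delta((U-1)\beta)=\mathcal O\Big(2\sum_{main}\deg_e(\beta)\,\Delta_e\Big),\qquad \delta(S^{-1}-S)=\mathcal O\Big(\sum_e\deg_e(S)\,\Delta_e\Big).$$

**Proof.** Both formulas are pulled back from stacks classifying vector bundles on the universal curve over $\mathfrak B$. These stacks are smooth over $\mathfrak B$, so it is enough to compute orders at general points of the boundary. Take a one-parameter family through such a point, transversal to the boundary. If $V\to V'$ is an isomorphism off the special fibre, the induced map of determinants vanishes to order $\chi(V'/V)$.

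Apply this to $\mathcal O\to P$ tensored with $\beta$. Along a main divisor the order is $\chi(2C_e,P\otimes\beta)=2\deg_e\beta$, and along a side divisor it is zero. This is the first formula.

By Serre duality, $\det R\pi_*S^{-1}=\det R\pi_*(S\otimes\omega_{C/\mathfrak B})$. The map $dz:S\to S\otimes\omega_{C/\mathfrak B}$ gives the order $\chi(C_e,S\otimes\omega_C)=\deg_eS$. It remains to compare the frames. Over smooth curves, Serre duality matches the sections $\vartheta$ of $S$ and $S^{-1}$ up to sign. Near the origin of $Pic^0(E)$ these sections are $xg^{-1}$ and $-xg^{-1}$, by (4.1). So the generators $g$ are matched up to sign. $\square$

**7.** The term $\xi$ of (6.1) accounts for the Witten class.

**7.1. Proposition.** *We have $\delta(\xi)=\langle w(T)\rangle$.*

We first prove a power of this identity. Let $\psi^2=Sym^2-\Lambda^2$ be the Adams operation.

**7.2. Lemma.** *Let $V$ be an equivariant bundle of rank $r\ge2$ with equivariantly trivial determinant, and put $N=\psi^2V-4V$. Then $\delta(N)=\langle w(N)\rangle$.*

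**Proof.** The Picard group of $Bun_{SL_r}(E)$ is $\mathbb Z$, and the class of the determinant bundle of a representation is its Dynkin index [LS]. The index of $\psi^2$ is $(r+2)-(r-2)=4$. So $\det R\Gamma(N)$ has a trivialization $\tau$ on $Bun_{SL_r}(E)$.

Regard $\tau$ as a rational section on the stack of $SL_r$-bundles on the universal curve over $\mathfrak B$. This stack is smooth over $\mathfrak B$ with connected fibres, so the divisor of $\tau$ is pulled back from $\mathfrak B$. On the section given by the trivial bundle, $\tau$ is a nonzero constant. Hence the divisor is zero, and $\tau$ trivializes $\delta(N)$ on all of $M$.

Near the trivial bundle on $E$ write $g=h\tau$, where $h$ is an invariant series on $\mathfrak{sl}_r$. We find $h$ by restricting to sums of line bundles $x_1,\dots,x_r\in Pic^0(E)$ with $\sum x_i=0$. On this abelian variety,
$$\tau\cdot\prod\vartheta(2x_i)\,\vartheta(x_i)^{-4}$$
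is a rational function. It has the same divisor as the rational function
$$\prod\sigma(2x_i)\,\sigma(x_i)^{-4}=\pm\prod\wp'(x_i),$$
so the two are proportional. Substituting (4.1), we get
$$h=const\cdot\prod\frac{2x_i}{\sigma(2x_i)}\Big(\frac{x_i}{\sigma(x_i)}\Big)^{-4}=const\cdot w(N).\qquad\square$$

Consider the smooth projective variety $X'=X\times^G(\mathbb A^3\setminus0)$. We have $K_0(X')=K_0^G(X)/(U-1)^3$. By (6.2), the Chern character of $\xi$ on $X'$ lies in codimension $\ge3$, where $\psi^2-4$ is rationally invertible. Hence
$$m\,\xi=(\psi^2-4)\zeta+(U-1)^3\theta$$
in $K_0^G(X)$, for some $m\ge1$ and some $\theta$. Here $\zeta$ is obtained from $\xi$ by applying an integral polynomial in $\psi^2$.

The class $\zeta$ has rank zero and trivial determinant, so it is a difference of two bundles as in Lemma 7.2. By Lemma 6.1 with $\beta=(U-1)^2\theta$, the last term has trivial $\delta$. Nonequivariantly $U=1$ and $w(S)=w(S^{-1})$, so $w(\xi)=w(T)$. We conclude that
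$$\delta(\xi)^m=\langle w(T)\rangle^m.\tag{7.1}$$

To extract the root we use that (6.2) holds integrally.

**7.3. Lemma.** *Let $W$ be a seminormal quasi-projective scheme, $\pi:C\to W$ a projective family of nodal curves, and $f:C\to\mathcal X$ a morphism. Then $\det R\pi_*f^*\xi$ is trivial.*

**Proof.** The first three graded pieces of the filtration of $K_0(\mathcal X)$ by codimension of support are detected by the rank, $c_1$ and $c_2$ [F, §15.3]. So $\xi$ is supported in codimension $\geq3$. By resolution of singularities, it is an integral combination of classes $R\nu_*\mathcal O_Z$, where $Z$ is smooth and $\nu:Z\to\mathcal X$ is projective of codimension $j\ge3$.

Let $KGL$ be the motivic spectrum which represents homotopy $K$-theory $KH$ on all schemes of finite type over $\mathbb C$ [Ci]. Let $kgl$ be its effective cover over $\mathbb C$. We use two facts.

- Both theories have Gysin maps for projective local complete intersection morphisms. These commute with $kgl\to KGL$, and for $KGL$ they are induced by the direct image of perfect complexes [Na], [DJK].
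- The slice filtration of $KGL$ consists of the spectra $kgl(i)[2i]$. The map $kgl(1)[2]\to\mathbb Z(1)[2]$ to the first slice induces the determinant, up to sign [Le].

The class $R\nu_*\mathcal O_Z$ lifts to $kgl^{2j,j}(\mathcal X)$. Apply $f^*$ and the Gysin map of $\pi$. We find that the class of $R\pi_*f^*R\nu_*\mathcal O_Z$ in $KH_0(W)$ lifts to $kgl^{2j-2,j-1}(W)$. Since $j-1\ge2$, its determinant vanishes in $H^{2,1}(W)=H^1_{cdh}(W,\mathbb G_m)$.

On a seminormal scheme, $cdh$-sheafification does not change the sections of $\mathcal O^*$, cf. [HJ]. Hence $Pic(W)$ injects into $H^1_{cdh}(W,\mathbb G_m)$. $\square$

**Proof of Proposition 7.1.** By (7.1), $\delta(\xi)^m$ has a trivialization on $M$ which equals $(w(T)^{-1}g_\xi)^m$ on $M^*$. Its $m$-th roots form a $\mu_m$-torsor on $M$. Since $M^*$ is connected, it suffices to show that this torsor is trivial. This can be checked on $M_{red}$.

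The stack $M_{red}$ is a quotient of a quasi-projective scheme by a linearized action of a general linear group. So some vector bundle over it has an open subset which is a quasi-projective scheme and whose complement has codimension $\geq2$ in each fibre [EG]. Let $W$ be the seminormalization of this open subset. Seminormalization is a universal homeomorphism, and the fibres over $M_{red}$ are connected. So it is enough to trivialize the torsor on $W$.

By Lemma 7.3, on $W$ it is the torsor of $m$-th roots of an invertible function. This function is constant along the fibres of $W\to M_{red}$. By properness it is constant over each irreducible component of $M_{red}$ contained in $\{t=0\}$. Over the only other component, the closure of $X\times(\mathbb A^1\setminus0)$, it is a unit of $\mathbb C[t]$. Thus the function is locally constant, and it has an $m$-th root. $\square$

**8.** We can now finish the proof. Combining (5.1), (6.1), Lemma 6.1 and Proposition 7.1, we get
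$$\omega_{M/\mathbb A^1}=\langle w(T)^{-1}\rangle\otimes\mathcal O\Big(\sum_em_e\Delta_e\Big),\tag{8.1}$$
where the left side is framed by $g_T^{-1}$, and
$$m_e=\begin{cases}\deg_eS-2&\text{for a side node,}\\ \deg_eS-2\deg_eY&\text{for a main node.}\end{cases}$$
Under (8.1), the section $1$ corresponds on $M^*$ to a constant multiple of $w(T)g_T^{-1}$.

**8.1. Lemma.** *At every point of $M$, $m_e\ge0$ for the side nodes and $m_e\ge1$ for the main nodes.*

**Proof.** Since $\varphi$ is invariant, it induces a map $\mathcal X\to B$. The pullback of an ample bundle on $B$ has degree zero on $C$. So the whole curve maps to a point of $B$.

Let $e$ be a side node. Then $C_e$ maps to a fibre of $\mathcal X\to\Sigma$, and by stability this map is not constant. By (3.1), $\deg_eS\ge2$.

Let $e$ be a main node. Then $C_e\to\mathcal X|_R$ is a map of genus zero, of degree one over $R$. The group $G$ acts on $\mathcal X|_R$ over $R$. Pass to the limit under this action in the space of genus zero stable maps. Degrees of line bundles do not change.

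The limit consists of a section over $R$ and of rational curves in the fibres. The section is $G$-invariant, hence pointwise fixed. It is therefore the graph of a map $R\to F$, for some component $F$ of $X^G$. Let $\Gamma$ be the sum of the cycle of this map and of the curves in the fibres. It is an effective sum of rational curves contracted by $\varphi$. Since $\deg P|_R=-2$, we have
$$\deg_eL=-2\,wt_F(L)+L\cdot\Gamma$$
for every equivariant line bundle $L$. By (2.3) and (3.1),
$$m_e=\sum_ia_i(2a_i-1)+S\cdot\Gamma-2\,Y\cdot\Gamma\ \ge\ \sum_ia_i(2a_i-1)\ \ge\ 1,$$
because the integers $a_i$ are not all zero. $\square$

The divisor in (8.1) is pulled back from the smooth stack of pairs of line bundles on the universal curve over $\mathfrak B$. The inequalities of Lemma 8.1 define an open substack of it, and $M$ maps to this open substack. There $\sum m_e\Delta_e-div(t)$ is effective, by Lemma 5.1. So $t^{-1}$ is a regular section of $\mathcal O(\sum m_e\Delta_e)$. Its pullback to $M$ is, up to a constant, the extension required in Theorem 4.1(ii). Theorems 4.1 and 3 are proved. $\square$

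**9. The conformal anomaly.** When $b_2=1$, the case $y\ne0$ has a meaning for the vertex algebra itself. Here we use the analytic topology, and $\partial$ denotes the translation operator. The class $y$ is defined as in no. 1.

**9.1. Theorem.** *Let $X$ be a smooth projective variety with $b_2=1$ and $ch_2(T)=0$. Suppose that $G$ acts on $X$ with $y\ne0$. Then every sheaf $\mathcal D^{ch}_X$ has a global section $\mathbf L$ whose field satisfies the Virasoro relations, with $\mathbf L_{-1}=\partial$.*

**Proof.** Let $v$ be the vector field of the action. The sequence
$$0\to\Omega^1\to\mathcal D^{ch}_{X,1}\to T\to0$$
gives a connecting map $H^0(T)\to H^1(\Omega^1)\cong\mathbb C$. We claim that it does not kill $v$.

Otherwise $v$ has a global lifting $J$, and the function $J_{(1)}J$ is constant. Changing a local lifting by a form $\alpha$ changes this function by $2\langle v,\alpha\rangle$. So its value at a fixed point does not depend on the lifting. In coordinates which linearize the action we may take the free field current $J=\sum a_i:\!\gamma^i\beta_i\!:$, and the value is $-\sum a_i^2$. Up to the factor $-2$, this is the weight of $\tilde y$ at that point. But $y$ is a nonzero multiple of an ample class, so $\tilde y$ has different weights at the source and the sink. This proves the claim.

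By [GMS, 9.1 and 9.3], the local Virasoro elements $L_i$ satisfy $L_i-L_j=\partial\eta_{ij}$ for a Čech cocycle $\eta_{ij}$ of $1$-forms. By the claim, some multiple of $v$ has local liftings $J_i$ with $J_i-J_j=-\eta_{ij}$. Then
$$\mathbf L=L_i+\partial J_i$$
is a global section of weight $2$, and $\mathbf L_{(0)}=\partial$.

The products $\mathbf L_{(k)}\mathbf L$ vanish for $k\geq4$, and $\mathbf L_{(3)}\mathbf L$ is a global function, hence a constant. Skew symmetry gives $2\mathbf L_{(2)}\mathbf L=\partial(\mathbf L_{(3)}\mathbf L)=0$, and then $2\partial\mathbf L=\partial(\mathbf L_{(1)}\mathbf L)$. Since $\partial$ is injective in positive weight, $\mathbf L_{(1)}\mathbf L=2\mathbf L$. These are the Virasoro relations. $\square$

The operator $\mathbf L_0$ differs from the original grading by the zero mode of the $J_i$. So there is no conflict with the obstruction $c_1(X)$ of [GMS].

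**9.2. Example.** Let $O=OG(5,10)\subset\mathbb P^{15}$ be the spinor variety. The linear forms on $\mathbb P^{15}$ make up a half-spin representation. It has a weight basis $e_\epsilon$, where $\epsilon\in\{\pm\}^5$ has an even number of minus signs. Put $(l_1,\dots,l_5)=(7,-9,-1,-5,3)$, and let $G\subset Spin_{10}$ act on $e_\epsilon$ with weight $\sum\epsilon_il_i$. The forms
$$s_1=e_{++--+}+e_{+-++-},\qquad s_2=e_{-++-+}+e_{++-+-},$$
$$s_3=e_{--+++}+e_{+++--},\qquad s_4=e_{+++++}+e_{---+-}$$
have the distinct weights $7,-9,-1,-5$.

In each $s_j$ the two sign patterns differ in four places, so $s_j$ is not a pure spinor. The pure spinors in $\mathbb P\langle s_1,\dots,s_4\rangle$ thus form a closed $G$-stable set without fixed points, which must be empty. The hyperplanes tangent to $O$ are exactly the pure spinors. Hence $X=O\cap\{s_1=\dots=s_4=0\}$ is a smooth Fano sixfold, of index $4$. By the Lefschetz theorem $b_2=1$, $b_3=0$, and $H^4(X;\mathbb Z)$ has no torsion.

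Let $x_1,\dots,x_5$ be the equivariant Chern roots of the dual tautological bundle. Then $h=\frac12\sum x_i$ is the hyperplane class, $\sum x_i^2$ is a multiple of $u^2$, and $T_O$ has the roots $x_i+x_j$, $i<j$. Modulo $u^2$,
$$2\,ch_2^G(T_X)\equiv4h^2-\sum_{j\le4}(h-l_ju)^2\equiv-16\,uh .$$
So $X$ is string and $y\ne0$.

By Theorem 9.1, $X$ carries a sheaf of chiral differential operators with a global Virasoro field, although $c_1(X)$ is ample. This action satisfies the hypotheses of Theorem 3 and violates that of [L]. In dimension six the vanishing of the Witten genus also follows from $\hat A(X)=0$; Theorem 3 goes beyond that remark from dimension twelve on.
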